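# A short proof of the Knopp–Mason bound for logarithmic vector-valued modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knopp and Mason proved that the Fourier coefficients of a holomorphic logarithmic vector-valued modular form of weight $k$ are $O(n^{k+\alpha})$, and $O(n^{(k+\alpha)/2})$ for a cusp form, where $\alpha$ depends only on the representation $\rho$. Earlier proofs first estimate $\rho(\gamma)$ on the whole group. We give a one-page proof that needs no such estimate: we maximize one periodic function on a horizontal band and apply $\tau\mapsto-1/\tau$ once. The exponent $\alpha$ is explicit. The argument also proves the extension to cofinite Fuchsian groups due to Bajpai, Bhakta and Finder.

## 1. The theorem

Write $\tau=x+iy$ for a point of the upper half-plane $\mathfrak H$, and put $q^\lambda=e^{2\pi i\lambda\tau}$. We use the Euclidean norm $|\cdot|$ on $\mathbb C^p$ and the associated operator norm $\|\cdot\|$. Let

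$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

Let $\rho:\mathrm{SL}_2(\mathbb Z)\to\mathrm{GL}_p(\mathbb C)$ be a representation such that all eigenvalues of $\rho(T)$ have absolute value $1$. Let $k\in\mathbb Z$, and let $F:\mathfrak H\to\mathbb C^p$ be a holomorphic function with

$$(F|_k\gamma)(\tau):=(c\tau+d)^{-k}F(\gamma\tau)=\rho(\gamma)F(\tau)\qquad\text{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z).\tag{1}$$

We recall how the Fourier coefficients of $F$ are defined. By the Jordan decomposition, after a change of basis depending only on $\rho$,

$$\rho(T)=De^{N},\qquad D=\operatorname{diag}(e^{2\pi i\mu_1},\dots,e^{2\pi i\mu_p}),\qquad 0\le\mu_j<1,$$

where $N$ is nilpotent and commutes with $D$. Put

$$H(\tau)=e^{-\tau N}F(\tau)=(h_1(\tau),\dots,h_p(\tau))^t.$$

Then $H(\tau+1)=DH(\tau)$. Thus $q^{-\mu_j}h_j$ is holomorphic with period $1$, and

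$$h_j(\tau)=\sum_{n\in\mathbb Z}a_j(n)\,q^{n+\mu_j}.\tag{2}$$

The matrix $e^{\tau N}$ is a polynomial in $\log q=2\pi i\tau$, and $F=e^{\tau N}H$ is the *logarithmic $q$-expansion* of $F$. The numbers $a_j(n)$ are the *Fourier coefficients* of $F$.

We call $F$ a *holomorphic form* if only exponents $n+\mu_j\ge0$ occur in (2), and a *cusp form* if only exponents $n+\mu_j>0$ occur. Section 4 checks that these definitions agree with those of [KM3].

**Theorem 1** (Knopp–Mason [KM3, Theorem 3.6]). *There is a constant $\alpha\ge0$, depending only on $\rho$, such that for every $k$ and every holomorphic form $F$ of weight $k$,*

$$a_j(n)=O(n^{k+\alpha})\qquad(n\to\infty).$$

*If $F$ is a cusp form, then $a_j(n)=O(n^{(k+\alpha)/2})$.*

The proof also shows that $F=0$ when $k+\alpha<0$.

## 2. Earlier proofs, and what is new

Hecke's proof for scalar forms uses the invariance of $y^{k/2}|F(\tau)|$. This invariance can fail when $\rho$ is not unitary. All earlier proofs known to me deal with this by bounding $\|\rho(\gamma)\|$ for arbitrary $\gamma$, and then transporting a bound for $F$ out of a fundamental domain.

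* Knopp and Mason treated forms without logarithms in [KM1], and the logarithmic case in [KM2, KM3]. The proof in [KM3] writes $\gamma$ in Eichler's normal form $ST^{l_{\nu+1}}\cdots ST^{l_0}$ [E]. It bounds $\nu$ by Lamé's theorem, and bounds the product of the $|l_j|$ by inductions on sign patterns, in several cases. These bounds are combined with an estimate for $\rho(T^l)$ and with the inequality $c^2+d^2\ll|cz+d|^2$ on the fundamental domain.
* Bajpai, Bhakta and Finder [BBF, Theorem 1.1] extended the theorem, in even weight, to cofinite Fuchsian groups. Their result includes the vanishing for $k+\alpha<0$ and the value $\alpha=0$ for unitary $\rho$. They use the structure theorems of Eichler and Beardon for words in Fuchsian groups.
* The growth of such representations can also be controlled geometrically, by following geodesics through their excursions into the cusps. See Eskin, Kontsevich, Möller and Zorich [EKMZ], and Fedosova and Pohl [FP]. This gives another route to the global bound on $\rho$.

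**What is new is the proof, which makes the global bound on $\rho$ unnecessary.** It replaces Hecke's invariance by a one-sided inequality for the single transformation $S$. It uses no word decompositions, continued fractions, hyperbolic geometry, fundamental domain or induction. It does not even use that $S$ and $T$ generate the group. The cuspidal and noncuspidal bounds come from the same inequality, with or without logarithms.

The individual devices are classical. Weighting by a power of $y$ and integrating at height $1/n$ are Hecke's ideas, and an exponent larger than $k/2$ is used in [KM1]. Removing logarithms with $e^{-\tau N}$ is standard in the theory of regular singular points. Choosing a highest point is borrowed from the usual construction of the fundamental domain [S, Chapter VII, §1]. Here that choice is made among the maximum points of a function, rather than in an orbit.

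## 3. Proof of Theorem 1

**Step 1: one inversion.** Taking $\gamma=S$ in (1) gives

$$H(\tau)=\tau^{-k}A(\tau)H(-1/\tau),\qquad A(\tau)=e^{-\tau N}\rho(S)^{-1}e^{-N/\tau}.$$

Since $N$ is nilpotent, $A$ is a Laurent polynomial in $\tau$. Hence $\|A(\tau)\|\le C|\tau|^{-r}$ for $0<|\tau|\le1$, where $C\ge1$ and $r\ge0$ depend only on $\rho$. Put

$$\alpha=r+2\log_2C,\qquad \sigma=\frac{k+\alpha}{2},\qquad \phi(\tau)=y^{\sigma}|H(\tau)|.$$

The function $\phi$ is continuous, and it has period $1$ because $D$ is unitary.

If $|\tau|^2\le\frac12$, then $C\le|\tau|^{-2\log_2C}$, so $\|A(\tau)\|\le|\tau|^{-\alpha}$. Since $\operatorname{Im}(-1/\tau)=y/|\tau|^2$, we obtain

$$\phi(\tau)\le\Big(\frac{y}{|\tau|^2}\Big)^{\sigma}|H(-1/\tau)|=\phi(-1/\tau)\qquad\text{whenever }|\tau|^2\le\tfrac12.\tag{3}$$

**Step 2: the highest maximum point.** For $n\ge2$, let $M_n$ be the maximum of $\phi$ on the band $1/n\le y\le n$. We claim that

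$$M_n=\max_{1/2\le y\le n}\phi(\tau).\tag{4}$$

The band is compact modulo integer translations. So among its points with $\phi=M_n$ there is one, $\tau$, of greatest imaginary part, and we may take $|x|\le\frac12$.

Suppose that $y\le\frac12$. Then $y^2\le|\tau|^2\le\frac12$, and so

$$2y\le\operatorname{Im}(-1/\tau)\le 1/y\le n.$$

Thus $-1/\tau$ lies in the band and is higher than $\tau$. By (3), it is also a maximum point. This contradicts the choice of $\tau$, and proves (4).

**Step 3: the coefficients.** For $m\ge0$ and $n\ge2$, integrating (2) at height $1/n$ gives

$$|a_j(m)|=\left|\int_0^1h_j(x+i/n)\,e^{-2\pi i(m+\mu_j)(x+i/n)}\,dx\right|\le e^{2\pi(m+1)/n}\,n^{\sigma}M_n.\tag{5}$$

In particular, $|a_j(n)|\le e^{4\pi}n^\sigma M_n$.

Each $h_j$ is $q^{\mu_j}$ times a power series converging for $|q|<1$. Hence $H$ is bounded on $y\ge\frac12$. If $F$ is a cusp form, $H$ also decays exponentially as $y\to\infty$, uniformly in $x$. We now apply (4).

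* If $F$ is a cusp form, then $M_n=O(1)$, so $a_j(n)=O(n^{\sigma})=O(n^{(k+\alpha)/2})$.
* If $F$ is a holomorphic form and $\sigma\ge0$, then $M_n=O(n^\sigma)$, so $a_j(n)=O(n^{2\sigma})=O(n^{k+\alpha})$.
* If $F$ is a holomorphic form and $\sigma<0$, then $M_n=O(1)$. Letting $n\to\infty$ in (5) with $m$ fixed gives $a_j(m)=0$. So $F=0$, and the bound holds trivially. ∎

## 4. Remarks

**An explicit exponent.** Let $s$ be the size of the largest Jordan block of $\rho(T)$, so that $N^s=0$. For $0<|\tau|\le1$, the exponential series gives

$$\|e^{-\tau N}\|\le e^{\|N\|},\qquad \|e^{-N/\tau}\|\le e^{\|N\|}|\tau|^{1-s}.$$

Also $\|\rho(S)^{-1}\|\ge1$, because $S^4=I$. So in the basis of Section 1 we may take

$$\alpha=s-1+2\log_2\!\big(e^{2\|N\|}\,\|\rho(S)^{-1}\|\big).$$

If $\rho$ is unitary, choose that basis orthonormal. Then $N=0$, $s=1$ and $\alpha=0$, and we recover Hecke's exponents $k$ and $k/2$.

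**Real weights.** Section 3 uses (1) only for $S$ and $T$, and uses $k$ only through $|\tau^{-k}|=|\tau|^{-k}$. It therefore applies to real weights with a multiplier system of absolute value $1$, after the two multipliers are absorbed into $\rho(S)$ and $\rho(T)$.

**Agreement with the definitions of Knopp and Mason.** We have not assumed that the components of $F$ are linearly independent. For $F\ne0$, the definition in [KM3] starts from a basis of their span. Written as a column $\widetilde F$, this basis is chosen so that

$$\widetilde F(\tau+1)=J\widetilde F(\tau),\qquad J=\widetilde D(I+E).$$

Here $\widetilde D$ is scalar on each Jordan block, and $E$ is the subdiagonal shift on each block. The $q$-series of [KM3] are the entries of the column $\widetilde H$ defined by

$$\widetilde F(\tau)=\sum_{t\ge0}\binom{\tau}{t}E^t\,\widetilde H(\tau)=e^{\tau\widetilde N}\widetilde H(\tau),\qquad \widetilde N=\log(I+E).$$

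We have $F=B\widetilde F$ for a constant injective matrix $B$. Linear independence of the entries of $\widetilde F$ gives $\rho(T)B=BJ$. The Jordan decomposition is compatible with restriction to an invariant subspace, so $DB=B\widetilde D$ and $NB=B\widetilde N$. Hence $H=B\widetilde H$.

Since $B$ has a left inverse, the entries of $H$ and of $\widetilde H$ are constant linear combinations of each other. The two conventions therefore give the same holomorphic forms, the same cusp forms and the same coefficient bounds. Rewriting an expansion in powers of $\log q$ also takes only constant linear combinations of these series.

## 5. Cofinite Fuchsian groups

This section is not needed for Theorem 1. It shows that the same argument proves the more general result of [BBF]. The only change is that compactness supplies finitely many transformations to take the place of $S$.

Let $G\subset\mathrm{SL}_2(\mathbb R)$ be a discrete group of finite covolume with at least one cusp. Let $\mathfrak a,\mathfrak b$ run over representatives of its finitely many classes of cusps. Choose $u_{\mathfrak a}\in\mathrm{SL}_2(\mathbb R)$ with $u_{\mathfrak a}\infty=\mathfrak a$ and $u_{\mathfrak a}Tu_{\mathfrak a}^{-1}\in G$. We use two standard facts about $G$ (see [I, Chapter 2]).

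**(a)** If $\gamma\in G$ fixes $\mathfrak a$, then $u_{\mathfrak a}^{-1}\gamma u_{\mathfrak a}=\pm\begin{pmatrix}1&*\\0&1\end{pmatrix}$.

**(b)** There is $\eta>0$ such that, for each $z\in\mathfrak H$, we have $\operatorname{Im}(u_{\mathfrak b}^{-1}\gamma z)\ge\eta$ for some $\mathfrak b$ and some $\gamma\in G$.

Fact (b) holds because $G\backslash\mathfrak H$ is the union of a compact set and finitely many cusp neighbourhoods.

Let $\rho:G\to\mathrm{GL}_p(\mathbb C)$ be a representation sending every parabolic element to a matrix whose eigenvalues have absolute value $1$. Let $F:\mathfrak H\to\mathbb C^p$ be holomorphic and satisfy (1) for all $\gamma\in G$.

Apply the construction of Section 1 to $F|_ku_{\mathfrak a}$ and the matrix $\rho(u_{\mathfrak a}Tu_{\mathfrak a}^{-1})$. Writing $P_{\mathfrak a}$ for the change of basis, we get a column of $q$-series

$$H_{\mathfrak a}(\tau)=e^{-\tau N_{\mathfrak a}}P_{\mathfrak a}\,(F|_ku_{\mathfrak a})(\tau)$$

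whose norm has period $1$. Call $F$ a holomorphic form, or a cusp form, if every $H_{\mathfrak a}$ satisfies the corresponding condition on exponents.

**Theorem 2** (cf. [BBF, Theorem 1.1]). *There is $\alpha\ge0$, depending only on $G$ and $\rho$, such that the coefficients of every $H_{\mathfrak a}$ are $O(n^{k+\alpha})$ for holomorphic forms and $O(n^{(k+\alpha)/2})$ for cusp forms. Holomorphic forms of weight $k<-\alpha$ vanish.*

*Proof.* Fix $\mathfrak a$ and $x_0\in[-\frac12,\frac12]$. Put $\tau_0=x_0+i\eta/4$, and apply (b) to $z=u_{\mathfrak a}\tau_0$. This gives a matrix

$$g=u_{\mathfrak b}^{-1}\gamma u_{\mathfrak a}=\begin{pmatrix}a&b\\c&d\end{pmatrix}\qquad\text{with}\qquad |cx_0+d|^2\le|c\tau_0+d|^2\le\tfrac14.$$

Here $c\ne0$. Otherwise $\gamma\mathfrak a=\mathfrak b$, so $\mathfrak a=\mathfrak b$, and (a) would give $|d|=1$.

The open discs $\{\tau\in\mathbb C:|c\tau+d|^2<\frac12\}$ obtained in this way cover $[-\frac12,\frac12]$. Select a finite subcover for each $\mathfrak a$. For some $\delta>0$, each subcover covers the rectangle $|x|\le\frac12$, $0\le y\le\delta$. Choose $L\ge1$ with $c^{-2}\le L$ for every selected $g$. All these choices depend only on $G$.

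For a selected $g$, put $w=c\tau+d$. By (1),

$$H_{\mathfrak a}(\tau)=w^{-k}\Big[e^{-\tau N_{\mathfrak a}}P_{\mathfrak a}\,\rho(\gamma)^{-1}P_{\mathfrak b}^{-1}e^{(g\tau)N_{\mathfrak b}}\Big]H_{\mathfrak b}(g\tau).$$

Since $\tau=(w-d)/c$ and $g\tau=a/c-1/(cw)$, the bracket is a Laurent polynomial in $w$. As in Step 1, there is one $\alpha\ge0$ such that each of these finitely many brackets has norm at most $|w|^{-\alpha}$ for $0<|w|^2\le\frac12$.

Put $\phi_{\mathfrak a}(\tau)=y^{(k+\alpha)/2}|H_{\mathfrak a}(\tau)|$. For $\tau\in\mathfrak H$ in the disc belonging to $g$, we have $c^2y^2\le|w|^2\le\frac12$, and therefore

$$\phi_{\mathfrak a}(\tau)\le\phi_{\mathfrak b}(g\tau),\qquad 2y\le\operatorname{Im}(g\tau)\le L/y.\tag{6}$$

For large $n$, let $M_n$ be the maximum of $\phi_{\mathfrak a}(\tau)$ over all pairs $(\mathfrak a,\tau)$ with $1/n\le y\le Ln$. Take a maximizing pair with $y$ greatest and $|x|\le\frac12$. If $y\le\delta$, then $\tau$ lies in a disc selected for $\mathfrak a$, and (6) gives a higher maximizing pair in the same band. This is impossible, so

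$$M_n=\max_{\mathfrak a}\ \max_{\delta\le y\le Ln}\phi_{\mathfrak a}(\tau).$$

Each $H_{\mathfrak a}$ is bounded on $y\ge\delta$, and decays exponentially if $F$ is a cusp form. Step 3 now applies to each $H_{\mathfrak a}$, with this identity in place of (4). ∎
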